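\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{awlog}[thm]{Additional Assumption}
\newtheorem{setup}[thm]{Setup and Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
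\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[Isolated singularities with split tangent sheaf]
{A decomposition theorem for isolated singularities with split tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider normal $\Q$-Gorenstein isolated singularities of dimension at least three, with no restriction on their discrepancies. If the tangent sheaf has a direct summand of rank one, we prove that a quasi-\'etale cover is either smooth or a Hilbert modular cusp. A summand of any rank forces the singularity to be log canonical. As an application, a compact K\"ahler space with such singularities, trivial first Chern class and decomposable tangent sheaf has a smooth quasi-\'etale cover. We also answer Graf's Lipman--Zariski question for direct summands on all normal varieties that are smooth in codimension two.
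\end{abstract}

\maketitle

\section{Introduction}

The structure theory of spaces with trivial first Chern class starts from a direct sum decomposition of the tangent sheaf. How far it reaches depends on the singularities.
\begin{itemize}
\item For compact K\"ahler spaces with klt singularities, the Beauville--Bogomolov decomposition holds \cite{BGL}. A recent preprint proves that the fundamental group of the smooth locus is virtually abelian \cite{FGSW}.
\item For log canonical singularities, the decomposition theorem fails \cite{BFPT}.
\item For arbitrary normal singularities, even a free tangent sheaf need not imply smoothness. The preprint \cite{OAI} constructs a surface violating the Lipman--Zariski conjecture.
\end{itemize}

It is therefore natural to ask which singularities are compatible with a splitting of the tangent sheaf at all. Graf posed this problem for locally free summands \cite[Question~1.7]{Graf} and treated klt singularities. We show that for isolated singularities of dimension at least three, no bound on the discrepancies has to be assumed, because the splitting itself provides one. For summands of rank one, we obtain a classification.

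\begin{thm}[Summands of rank one]\label{main}
Let $(X,x)$ be a normal isolated singularity of dimension $n\ge3$ such that $K_X$ is $\Q$-Cartier. Assume that $\sT_X$ has a direct summand of rank one. Then some quasi-\'etale cover of $(X,x)$ is either smooth or a Hilbert modular cusp.
\end{thm}

The summand is not assumed to be $\Q$-Cartier, and its complement is not assumed to be integrable. Unless $X$ is a quotient singularity, a single summand thus produces a totally real number field of degree $n$. In dimension three, every nontrivial decomposition has a summand of rank one, and we get the following.

\begin{cor}[Threefolds]\label{three}
Let $(X,x)$ be a normal $\Q$-Gorenstein isolated threefold singularity. Its tangent sheaf becomes decomposable on some quasi-\'etale cover if and only if some quasi-\'etale cover is smooth or a Hilbert modular cusp.
\end{cor}

For summands of higher rank, we control the discrepancies.

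\begin{thm}[Summands of any rank]\label{lc}
Let $(X,x)$ be a normal $\Q$-Gorenstein isolated singularity of dimension $n\ge3$ whose tangent sheaf is decomposable. Then $X$ is log canonical. If $\sO_{X,x}$ has depth at least three, for example if it is Cohen--Macaulay, then $X$ is klt.
\end{thm}

On a compact K\"ahler space with trivial first Chern class, the strictly log canonical case disappears as well.

\begin{cor}[Decomposition without the klt assumption]\label{bb}
Let $X$ be a normal compact K\"ahler space of dimension $n\ge3$ with isolated singularities. Assume that $K_X$ is $\Q$-Cartier, that $c_1(X)=0\in H^2(X,\R)$, and that $\sT_X$ is decomposable. Then $X$ has a smooth quasi-\'etale cover which is a product of a complex torus, Calabi--Yau manifolds and irreducible holomorphic symplectic manifolds.
\end{cor}

\subsection*{Locally free summands}
For the summands considered by Graf, the singularities need not be isolated or $\Q$-Gorenstein.

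\begin{thm}[Lipman--Zariski for direct summands]\label{lz}
Let $X$ be a normal variety that is smooth in codimension two. Assume that $\sT_X=\sE\oplus\sF$ on an analytic neighbourhood of $x\in X$, where $\sF$ is locally free of rank $r$. Then $(X,x)\cong(X',x')\times(\C^r,0)$ for some germ $(X',x')$. In particular, if $\dim X_{\mathrm{sg}}<r$, then $X$ is smooth at $x$.
\end{thm}

\begin{rem}[Sharpness and limitations]
Theorems \ref{main} and \ref{lc} fail for surfaces. Contracting the diagonal in $C\times C$, where $g(C)\ge2$, gives a Gorenstein singularity of discrepancy $-2$ with split tangent sheaf. The example in \cite{OAI} shows that Theorem \ref{lz} needs some assumption in codimension two.

We do not classify the singularities in Theorem \ref{lc} when both summands have rank at least two. Further examples occur there, such as cusps of irreducible quotients of a product of two balls.
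\end{rem}

\subsection*{Outline and earlier work}
We first show that the determinant of a summand carries a holomorphic connection. After a cover, it therefore extends to a numerically trivial line bundle on a resolution. In rank one and for non-klt $X$, the splitting then consists of a twisted logarithmic $1$-form $\eta$ and a twisted logarithmic vector field $\theta$ with $\eta(\theta)=1$. The weights of $\theta$ show that the monodromy of the twist generates a number field of degree at most $n$. The residues of $\eta$ and the negativity of the exceptional divisor show that the degree is at least $n$. Equality forces the exceptional divisor to be toric, and this allows us to recognize the cusp.

The classical Lipman--Zariski conjecture is due to van Straten and Steenbrink \cite{vSS} for isolated singularities of dimension at least three, and to Flenner \cite{Fle} for varieties smooth in codimension two. Our proof of Theorem \ref{lz} follows \cite{Graf}, with Borel's fixed point theorem in place of the rational chain connectedness of the fibres. Partial connections on summands go back to Bott and appear in \cite{Bea}. The use of Bogomolov--Sommese vanishing to exclude poles is in the spirit of \cite{GKK}. The toric description of cusps is taken from \cite{Ehl,Tsu}. Hilbert modular varieties also arise from codimension one foliations in the global work of Touzet \cite{Tou}, which we do not use.

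\section{Notation and basic facts}

An \emph{isolated singularity} is a normal complex space germ $(X,x)$ such that $U=X\setminus\{x\}$ is smooth. It is algebraic by a theorem of Artin. Modifications are taken algebraically and sheaves analytically, and we shrink $X$ freely. A \emph{cover} is a finite surjective map of normal germs that is \'etale over $U$. Covers preserve splittings of the tangent sheaf. Being klt or log canonical passes up and down along covers. A torsion line bundle on $U$ becomes trivial on a cyclic cover.

\begin{dfn}[Good resolutions]
A \emph{good resolution} is a projective resolution $\pi\colon Y\to X$ with the following properties. It is an isomorphism over $U$, the reduced fibre $E=\sum E_j$ over $x$ is an snc divisor, and there is an effective divisor $D$ with support $E$ such that $-D$ is ample. We arrange that $Y$ retracts onto $E$. A \emph{stratum} is a connected component of an intersection of some of the $E_j$.
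\end{dfn}

We write $\Pic^0(Y)$ for the image of $\exp\colon H^1(Y,\sO_Y)\to\Pic(Y)$. This group is divisible, and its elements are numerically trivial on $E$. The space $H^1(\sO)$ is the same on all modifications of $X$ with rational singularities. We therefore regard $\sM\in\Pic^0(Y)$ as a line bundle on each of them.

\begin{dfn}[Hilbert modular cusps]\label{cusp}
Let $K$ be a totally real number field of degree $n$, and let $N\subset K$ be a lattice. Let $\Gamma$ be a subgroup of finite index in the group of totally positive units preserving $N$. The associated \emph{Hilbert modular cusp} is the germ at $\infty$ of $\mathbb H^n/(N\rtimes\Gamma)\cup\{\infty\}$.
\end{dfn}

Its tangent sheaf is a sum of $n$ sheaves of rank one. It is resolved as follows \cite{Ehl,Tsu}. Take a smooth $\Gamma$-invariant fan $\Delta$ subdividing the positive orthant of $N_\R=K_\R$, such that $\Gamma$ acts freely and with finitely many orbits on the nonzero cones. Then divide a suitable neighbourhood of the boundary of the toric variety $X_\Delta$ by $\Gamma$.

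\subsection*{Forms and vector fields}
We use the following known results.
\begin{enumerate}
\item[(F1)] Let $Z$ be a projective manifold and $B$ an snc divisor on it. A line bundle with a nonzero map to $\Omega^p_Z(\log B)$ has Iitaka dimension at most $p$ (Bogomolov--Sommese).
\item[(F2)] If the singular locus of a normal variety has codimension $c$, then reflexive $p$-forms with $p\le c-2$ are holomorphic on every resolution \cite{vSS,Fle}.
\item[(F3)] Reflexive logarithmic forms on a reduced log canonical pair have at most logarithmic poles on a log resolution \cite[Thm.~1.5]{GKKP}.
\item[(F4)] Logarithmic vector fields on a reduced pair lift to logarithmic vector fields on its functorial log resolution \cite[\S4]{GKK}.
\item[(F5)] A vector field on a projective manifold that lifts to an ample line bundle has a zero. This is Borel's fixed point theorem, applied to the Zariski closure of the flow.
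\end{enumerate}

\begin{lem}[Negativity]\label{neg}
Let $Y'\to X$ be a projective modification that is an isomorphism over $U$, with $Y'$ normal and $\Q$-factorial. Let $R\ne0$ be an effective exceptional divisor on $Y'$. Then $-R|_{E_0}$ is big for some component $E_0$ of $R$.
\end{lem}

\begin{proof}
Choose a good resolution with a morphism $g\colon Y\to Y'$, and put $D'=g_*D$. By the negativity lemma, $-g^*D'$ is the sum of $-D$ and an effective $g$-exceptional divisor. Hence $-D'$ is big on every exceptional prime divisor of $Y'$. Let $t>0$ be minimal with $tD'\ge R$. Some component $E_0$ of $R$ does not occur in $tD'-R$, and $-R=-tD'+(tD'-R)$ is big on it.
\end{proof}

\section{Locally free summands and determinants}

\subsection{Proof of Theorem \ref{lz}}
We may assume that $x$ is a singular point. It suffices to show that evaluation $\sF_x/\mathfrak m_x\sF_x\to T_xX$ is injective. Indeed, the flows of $r$ vector fields with independent values at $x$ split off a factor $\C^r$.

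Suppose otherwise. Then there are a vector field $\theta$ vanishing at $x$ and a reflexive $1$-form $\eta$ with $\eta(\theta)=1$. Let $Y$ be the functorial log resolution of $(X,\mathfrak m_x)$. The flow of $\theta$ fixes $x$, so it lifts to $Y$ and preserves every exceptional divisor. In particular, $\theta$ is tangent to a component $Z$ of the fibre over $x$, and it acts on a relatively ample line bundle given by an exceptional divisor. By (F5), $\theta$ vanishes at a point of $Z$. But $\eta$ is holomorphic on $Y$ by (F2). This contradicts $\eta(\theta)=1$. \qed

\subsection{The determinant of a summand}
From now on, $(X,x)$ is a $\Q$-Gorenstein isolated singularity of dimension $n\ge3$. Let $Y$ be a good resolution. If a vector bundle is given on $Y$, all its sections over $U$ are meromorphic along $E$. This holds because its direct image is coherent and has finite colength in its double dual.

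\begin{lem}[Poles are logarithmic]\label{poles}
Let $\sM$ be a line bundle on $Y$.
\begin{enumerate}
\item If $\sM$ is numerically trivial and $p\le n-2$, then every section of $\Omega^p_U\otimes\sM$ extends to a section of $\Omega^p_Y(\log E)\otimes\sM$.
\item Every holomorphic connection on $\sM|_U$ is logarithmic along $E$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $R\ge0$ be minimal such that the section lies in $\Omega^p_Y(\log E)(R)\otimes\sM$. Suppose that $R\neq0$, and choose $E_0$ as in Lemma \ref{neg}. Restriction to $E_0$ gives a nonzero map from a big line bundle to the middle term of
\begin{equation}\label{res}
0\to\Omega^p_{E_0}(\log B)\to\Omega^p_Y(\log E)|_{E_0}\to\Omega^{p-1}_{E_0}(\log B)\to0,
\end{equation}
where $B=(E-E_0)|_{E_0}$. Since $p<\dim E_0$, this contradicts (F1).

For (2), the local connection forms differ by holomorphic forms on $Y$. Define $R$ using these connection forms. Along a component of $R$, their leading terms glue to a nonzero section of $\Omega^1_Y(\log E)(R)$. The same argument applies with $p=1$.
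\end{proof}

\begin{prp}[Determinants are numerically trivial]\label{det}
Assume that $\sT_X=\sF_1\oplus\sF_2$. After replacing $X$ by a cover, $\omega_X$ is trivial and $\det\sF_1|_U\cong\sM|_U$ for some $\sM\in\Pic^0(Y)$. If $X$ is klt or has depth at least three, one can take $\sM=\sO_Y$.
\end{prp}

\begin{proof}
The formula $\nabla_\xi s=\mathrm{pr}_1[\xi,s]$, for $\xi\in\sF_2$ and $s\in\sF_1$, defines a partial connection on $\sF_1|_U$ along $\sF_2$. No integrability is needed for this. So $\det\sF_1$ has a partial connection along $\sF_2$, and likewise $\det\sF_2$ has one along $\sF_1$. The torsion line bundle $\det\sT_U$ has a connection. It follows that $\det\sF_1=\det\sT_U\otimes(\det\sF_2)^{-1}$ also has a partial connection along $\sF_1$. Together, these give a holomorphic connection on $\det\sF_1|_U$.

Extend this line bundle to a line bundle $\sL_Y$ on $Y$. By Lemma \ref{poles}, the connection is logarithmic. Its residues $q_j$ are constant, and
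\begin{equation}\label{chern}
c_1(\sL_Y)+\sum q_j\,c_1(E_j)=0\in H^1(Y,\Omega^1_Y).
\end{equation}
Since the $E_j$ are numerically independent, the $q_j$ are rational. Thus for some $m>0$, the line bundle $\sL'=\sL_Y^{m}(\sum mq_jE_j)$ is numerically trivial.

The class $c_1(\sL')\in H^2(E,\Q)$ vanishes on every component of $E$, so it lies in the step $W_1$ of the weight filtration. It also lies in $F^1\cap\overline{F^1}$, and hence it is zero. Because $H^2(Y,\Z)=H^2(E,\Z)$, a power of $\sL'$ belongs to $\Pic^0(Y)$. By divisibility, $\det\sF_1|_U$ differs from an element of $\Pic^0(Y)$ by a torsion line bundle on $U$. Passing to a cover trivializes this torsion bundle and $\omega_X$.

If $X$ is klt, then $H^1(Y,\sO_Y)=0$. If its depth is at least three, then $H^1(U,\sO_U)=0$. In both cases $\det\sF_1|_U$ is itself torsion.
\end{proof}

\section{Hilbert modular cusps}\label{sec:cusps}

In this section we prove Theorem \ref{main} for singularities that are not klt. By Proposition \ref{det}, we may work in the following situation.

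\begin{setup}\label{setup}
The singularity $(X,x)$ is not klt, and $\omega_X$ has a generator $\Omega$. There are $\sM\in\Pic^0(Y)$ and sections
\[
\eta\in H^0(U,\Omega^1_U\otimes\sM),\qquad\theta\in H^0(U,\sT_U\otimes\sM^{-1})
\]
with $\eta(\theta)=1$. By Lemma \ref{poles}, the form $\eta$ is logarithmic on every good resolution. We denote its residues by $a_j\in H^0(E_j,\sM)$.
\end{setup}

\subsection{An adapted resolution}

\begin{prp}\label{adapted}
There is a good resolution on which $\theta$ is a section of $\sT_Y(-\log E)\otimes\sM^{-1}$.
\end{prp}

\begin{proof}
Take the log canonical modification of $X$ \cite{OX}, followed by a crepant $\Q$-factorial dlt modification \cite[\S1.4]{Kol}. This gives a model $Y'\to X$ that is an isomorphism over $U$. Its reduced exceptional divisor $E'$ makes $(Y',E')$ dlt, and
\[
K_{Y'}+E'\sim A:=\operatorname{div}(\Omega)+E'
\]
is nef. As $A$ is exceptional, $A\le0$ by the negativity lemma.

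Let $R\ge0$ be minimal such that $\theta$ is a section of $\sT_{Y'}(-\log E')(R)\otimes\sM^{-1}$ in codimension one. We claim that $R=0$. If not, choose $E_0$ as in Lemma \ref{neg}, and let $r>0$ be its coefficient in $R$. In coordinates $(t,y)$ at a general point of $E_0=\{t=0\}$, write
\[
\theta=t^{-r}(u\,t\partial_t+\zeta),
\]
where $\zeta$ is a combination of the $\partial_{y_i}$.

The form $\beta=\iota_\theta\Omega$ is a reflexive logarithmic $(n-1)$-form, twisted by $\sO(R-A)\otimes\sM^{-1}$. Let $g\colon Y\to Y'$ be a good resolution. Apply (F3) on local index one covers of the divisor $R-A$, which are again log canonical. This gives
\[
\beta\in H^0\bigl(Y,\Omega^{n-1}_Y(\log E)(\lfloor g^*(R-A)\rfloor)\otimes\sM^{-1}\bigr).
\]
On the strict transform of $E_0$, the divisor $-\lfloor g^*(R-A)\rfloor$ is big. Indeed, it is the sum of the big divisor $-g^*R$, the nef divisor $g^*A$ and an effective divisor. By (F1), the image of $\beta$ in the last term of \eqref{res}, for $p=n-1$, vanishes. In coordinates this says that $\zeta|_{E_0}=0$. Hence $u|_{E_0}\ne0$.

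Choose $m>0$ such that $mE_0$ and $mR$ are Cartier, and let $s$ be a local equation of $mE_0$. Then $(\theta(s)/s)^m$ is a local section of $\sO(mR)\otimes\sM^{-m}$. Its restriction to $E_0$ is given at general points by $(mu)^m$. So this restriction is nonzero and does not depend on $s$. Thus $mR|_{E_0}$ is numerically equivalent to an effective divisor. This is absurd, since $-R|_{E_0}$ is big. We have shown that $R=0$.

Now let $Y''$ be the canonical model over $X$ of the klt pair $(Y',\frac12E')$, which exists by \cite{BCHM}. Let $E''$ be the image of $E'$. The divisor $K_{Y''}+\frac12E''$ is ample over $X$, and it is $\Q$-linearly equivalent to the image of $A-\frac12E'$. If $E''$ were zero, then $Y''=X$ and $X$ would be klt. Hence $E''\neq0$ is the support of an effective anti-ample divisor, and so it is the whole fibre over $x$.

The variety $Y''$ has rational singularities, and $Y'\dashrightarrow Y''$ extracts no divisor. Therefore $\theta$ is a section of $\sT_{Y''}(-\log E'')\otimes\sM^{-1}$. By (F4), the functorial log resolution of $(Y'',E'')$ has the required property.
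\end{proof}

We fix such a resolution. Let $t_j$ denote local equations of the $E_j$. If $\theta$ vanishes at $y\in E$ as an ordinary vector field, then as a logarithmic vector field it has the form $\theta(y)=\sum_{E_j\ni y}\theta_j\,t_j\partial_{t_j}$. Consequently,
\begin{equation}\label{one}
\sum_{E_j\ni y}a_j(y)\,\theta_j=1.
\end{equation}

\begin{clm}
The restriction of $\sM$ to every component $Z=E_i$ is torsion.
\end{clm}

\begin{proof}
Suppose not. Then $H^0(Z,\sM^{-1})=0$, so $\theta$ is tangent to the fibres of the Albanese map $\alpha\colon Z\to\Alb(Z)$. The bundle $\sM$ is trivial on these fibres, and $\theta$ acts on $\sO(-D)$. By (F5), $\theta$ has a zero on the general fibre.

By \eqref{one}, there are an index $j$ with $a_j\ne0$ and a component $Z'$ of $Z\cap E_j$ with $\alpha(Z')=\alpha(Z)$. The nonzero section $a_j$ trivializes $\sM|_{E_j}$, and hence $\sM|_{Z'}$. But $\Alb(Z')\to\Alb(Z)$ is surjective, so $\Pic^0(Z)\to\Pic^0(Z')$ has finite kernel. This is a contradiction.
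\end{proof}

Let $\Sigma$ be the dual complex of $E$. The line bundles on $E$ that are trivial on all components are the flat bundles given by $H^1(\Sigma,\C^*)$. A power of $\sM|_E$ lies in the identity component of this group, which is divisible. So $\sM|_E$ differs from such a flat bundle by a torsion line bundle. The latter is trivialized by a finite \'etale cover of $E$. This cover extends to $Y$ and induces a cover of $X$. We may therefore make the following assumption.

\begin{awlog}
The bundle $\sM|_E$ is given by a character of $G=\pi_1(\Sigma)$.
\end{awlog}

Let $\wt\Sigma$ be the universal cover of $\Sigma$, and let $\wt E\subset\wt Y$ be the corresponding covers of $E\subset Y$. From now on, $j$ runs over the vertices of $\wt\Sigma$, and $E_j$ denotes the corresponding component of $\wt E$. Each $E_j$ maps isomorphically onto a component of $E$.

We trivialize $\sM|_{\wt E}$. Along $\wt E$, both $\theta$ and $\eta$ are then untwisted. The residues $a_j$ become complex numbers with $a_{gj}=\chi(g)a_j$, for a character $\chi\colon G\to\C^*$. The deck transformations rescale $\theta$ by the values of $\chi$ as well. By (F5) and \eqref{one},
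\begin{equation}\label{nonzero}
a_j\ne0\quad\text{for some }j.
\end{equation}
The local forms $\eta-\sum a_j\,dt_j/t_j$ restrict to holomorphic forms on each component. So $\sum a_jc_1(E_j)$ vanishes there, and
\begin{equation}\label{rel}
\sum_j a_j\,(E_j\cdot C)=0\quad\text{for every compact curve }C\subset\wt E.
\end{equation}

\subsection{The number field}

\begin{clm}\label{upper}
The field $K=\Q(\chi(G))$ has degree at most $n$, and $\chi(G)$ consists of units of $K$. If the degree is $n$, then every $E_i$ is a toric variety on which the divisors $E_j\cap E_i$ are invariant.
\end{clm}

\begin{proof}
Let $Z$ be a stratum of $\wt E$. Consider the automorphisms of $Z$ together with lifts to all the bundles $\sO(E_j)|_Z$, where the lift is required to fix the canonical section whenever $Z\not\subset E_j$. They form a linear algebraic group, since they act on the ample bundle $\sO(-D)|_Z$. The logarithmic vector field $\theta$ defines an element of its Lie algebra.

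Let $G_Z$ be the Zariski closure of the flow of $\theta$. This is a connected commutative group. Let $T_Z$ be its maximal torus. Differentiating characters in the direction $\theta$ identifies the character group of $T_Z$ with a subgroup $\Lambda_Z\subset\C$.

For strata $Z'\subset Z$, restriction gives a surjection $G_Z\to G_{Z'}$. A semisimple element of its kernel acts trivially on $Z'$ and on the normal bundle of $Z'$ in $Z$, which is a sum of bundles $\sO(E_j)|_{Z'}$. So it acts trivially on $Z$. It then acts on each $\sO(E_j)|_Z$ by a constant, which equals one. Hence $T_Z\cong T_{Z'}$. As $\wt E$ is connected, $\Lambda=\Lambda_Z$ does not depend on $Z$.

At a fixed point of $G_Z$, the numbers $\theta_j$ in \eqref{one} belong to $\Lambda$, so $\Lambda\ne0$. Applying deck transformations gives $\chi(g)\Lambda=\Lambda$ for all $g$. Therefore the $\chi(g)$ are algebraic units, and $[K:\Q]\le\rk\Lambda$.

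Finally let $Z=E_i$. The kernel of the action of $T_Z$ on $Z$ acts faithfully by scalars on $\sO(E_i)|_Z$, so it has dimension at most one. Hence $\rk\Lambda\le n$. If equality holds, then a torus of dimension $n-1$ acts faithfully on $Z$ and preserves the divisors $E_j\cap Z$.
\end{proof}

Choose a $K$-linear map $\C\to K$ that does not kill all the $a_j$, and let $b_j$ be the image of $a_j$. Then $b_{gj}=\chi(g)b_j$, and the $b_j$ satisfy \eqref{rel}.

Let $\cC$ be the cone over $\wt\Sigma$ with its apex removed, and let $e_j$ be the generators of its rays. Each cone $\sigma$ corresponds to a stratum $Z_\sigma$ of dimension $n-\dim\sigma$. We define two maps that are linear on each cone:
\[
b\colon\cC\to K_\R,\quad b(e_j)=b_j,\qquad\text{and}\qquad h\colon\cC\to\R_{>0},\quad h(e_j)=\operatorname{ord}_{E_j}D.
\]
The map $b$ is $G$-equivariant, and $h$ is $G$-invariant. Call a zero-dimensional stratum \emph{good} if $b$ is injective on the span of its cone.

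\begin{clm}\label{lower}
There is a good zero-dimensional stratum. In particular, $[K:\Q]=n$.
\end{clm}

\begin{proof}
Let $k\ge1$ be the largest dimension of a cone $b(\sigma)$. The norm form of $K$ does not vanish identically on any nonzero rational subspace. We can therefore choose $z\in b(\cC)$ that is invertible in $K_\R$ and lies in none of the countably many cones $b(\sigma)$ of dimension less than $k$.

We first show that $h$ attains its minimum on $b^{-1}(z)$. Since $\Sigma$ is finite, a sublevel set of $h$ is covered by the $G$-translates of a finite union $Q$ of compact simplices, apex included. The orbit $\chi(G)z$ lies in the lattice $\sO_Kz$, so it meets $b(Q)$ in a finite set. Hence $Q\cap b^{-1}(\chi(G)z)$ is compact and avoids the apex. This gives the minimum.

Among all minimizers, choose one, $w$, that lies in the relative interior of a cone $\sigma$ of smallest possible dimension. Then $b$ is injective on the span of $\sigma$. Otherwise, minimality would force $h$ to be constant along a kernel direction, and moving in that direction we would reach a minimizer in a proper face. By the choice of $z$, we get $\dim\sigma=k$.

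Suppose that $\dim Z_\sigma>0$. Take an irreducible curve $C\subset Z_\sigma$ that is contained in no further component of $\wt E$. If $e_j\notin\sigma$ and $E_j$ meets $C$, then $\sigma$ and $e_j$ span a cone of $\cC$. By maximality of $k$, we have $b_j=b(u_j)$ for some $u_j$ in the span of $\sigma$. For small $\varepsilon>0$, the point $w+\varepsilon(e_j-u_j)$ lies in $b^{-1}(z)$. Thus $h(e_j)\ge h(u_j)$, where $h$ is extended linearly to the span of $\sigma$. For $e_j\in\sigma$, put $u_j=e_j$.

By \eqref{rel} and the injectivity of $b$, we have $\sum_j(E_j\cdot C)u_j=0$. It follows that
\[
D\cdot C=\sum_j(E_j\cdot C)\bigl(h(e_j)-h(u_j)\bigr)\ge0.
\]
This contradicts the ampleness of $-D$. So $Z_\sigma$ is a good point, and $[K:\Q]\ge n$. Claim \ref{upper} gives equality.
\end{proof}

\subsection{The fan}

\begin{clm}\label{toric}
All zero-dimensional strata are good, and at each of them the $b_j$ form a basis of one and the same lattice $N\subset K$. The toric boundary of $E_i$ is its intersection with the other components. The map $b$ is a local homeomorphism, and $h$ is locally concave in the affine charts given by $b$.
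\end{clm}

\begin{proof}
By Claims \ref{upper} and \ref{lower}, all components are toric. Let $y$ be a good point, lying on $E_1,\dots,E_n$. It is a torus fixed point of $E_1$, and the invariant curves of $E_1$ through $y$ are strata. Let $C$ be one of them, say $C\subset E_1\cap\dots\cap E_{n-1}$.

Since $b_1,\dots,b_n$ are independent, \eqref{rel} shows that $C$ meets a further component $E_0$. This must happen at its second fixed point $y'$, and
\begin{equation}\label{wall}
b_0+b_n+\sum_{j=1}^{n-1}(E_j\cdot C)\,b_j=0.
\end{equation}
So $y'$ is good and yields the same lattice as $y$. The fixed points of a toric variety are connected by invariant curves, and $\wt E$ is connected. This proves the first two sentences.

Modulo $b_1$, the relations \eqref{wall} are the wall relations of the fan of $E_1$. So $b$ maps the cones containing $e_1$ onto this fan in $N/\Z b_1$. Hence $b$ is a homeomorphism from the open star of each ray onto an open set. Finally,
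\[
h(e_0)+h(e_n)+\sum_{j=1}^{n-1}(E_j\cdot C)\,h(e_j)=D\cdot C<0.
\]
In view of \eqref{wall}, this says that $h$ is concave across every wall.
\end{proof}

\begin{clm}\label{orthant}
The field $K$ is totally real, and $b$ is a homeomorphism onto an open orthant of $K_\R=\R^n$.
\end{clm}

\begin{proof}
For $c\in K_\R$, consider the linear vector field $z\mapsto cz$ on $K_\R$. Its pullback to $\cC$ is invariant under $G$ and under dilations. It descends to the compact manifold $\cC/(G\times2^\Z)$, so it is complete. We obtain an action of the additive group $K_\R$ on $\cC$ with
\[
b(c\cdot w)=e^c\,b(w).
\]

We use two properties of $h$. Being positive and locally concave, it is constant along every complete affine line in $\cC$. On each maximal cone it has the form $\Tr(m\,b)$ with $m\in K\setminus\{0\}$, and $m$ has nonzero image in every factor of $K_\R$.

Suppose that $K_\R$ has a complex factor. Take $w$ in the interior of a maximal cone with $b(w)$ invertible. Choose $v$ in the complex factor such that $\Tr(mv)\ne0$ and the line $b(w)+\R v$ consists of invertible elements. The action lifts this line to a complete line through $w$. The function $h$ is not constant on it, which is a contradiction.

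So $K_\R=\R^n$. Suppose that the $i$-th coordinate of $b(w)$ vanishes for some $w$, and let $v$ be the $i$-th unit vector. The flow of $c=v$ fixes $w$. It stretches a short segment through $w$ in the direction $v$ to a complete line, so $h$ is constant on this segment. The same holds at all nearby points whose $i$-th coordinate vanishes. Thus $h$ is constant in the direction $v$ on a nonempty open set. This contradicts $\Tr(mv)\ne0$.

Hence $b$ maps the connected space $\cC$ into a single open orthant. All orbits of $K_\R$ are open, so the action on $\cC$ is transitive. The action on the orthant is simply transitive, and therefore $b$ is bijective.
\end{proof}

After multiplying $b$ by a suitable element of $K$, the orthant is the positive one. Since $G$ acts freely on $\cC$, the character $\chi$ is injective. Its image $\Gamma$ consists of totally positive units preserving $N$. It has finite index in the group of all such units, because $\Sigma$ is compact. The cones $b(\sigma)$ form a fan $\Delta$ as described after Definition \ref{cusp}. All strata are simply connected, so $\pi_1(Y)=\pi_1(\Sigma)=\Gamma$, and $\wt Y$ is the universal cover of $Y$.

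\subsection{Identification of the neighbourhood}
Let $\K$ be the local system on $Y$ with fibre $K\otimes_\Q\C$ and monodromy $\chi$. It is a sum of local systems of rank one. The $b_j$ define sections of $\K$ on the components of $E$.

\begin{clm}\label{closed}
There is a closed logarithmic $1$-form $\xi$ on $Y$ with values in $\K$ and with residues $b_j$.
\end{clm}

\begin{proof}
By Claim \ref{toric}, the divisor $K_Y+E$ is numerically trivial on $E$. Relative Kawamata--Viehweg vanishing gives $H^q(Y,\sO_Y(-E)\otimes\K)=0$ for $q>0$. The structure sheaves of the strata have no higher cohomology. By Mayer--Vietoris, the composition
\begin{equation}\label{iso}
H^q(\Sigma,\K)\to H^q(Y,\K)\to H^q(Y,\sO_Y\otimes\K)
\end{equation}
is therefore an isomorphism for $q>0$.

Let $\sZ=\sO_Y/\C$ be the sheaf of closed holomorphic $1$-forms. The obstruction to the existence of $\xi$ is a class $o$ in the middle term of the exact sequence
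\[
H^1(\K)\to H^1(\sO_Y\otimes\K)\to H^1(\sZ\otimes\K)\to H^2(\K)\to H^2(\sO_Y\otimes\K).
\]
Its image in $H^2(Y,\K)$ is the cycle class of $\sum b_jE_j$. By \eqref{rel}, this class vanishes on every component of $E$. As the strata have no first cohomology, it comes from $H^2(\Sigma,\K)$. It is then zero by \eqref{iso} for $q=2$. Now \eqref{iso} for $q=1$ gives $o=0$.
\end{proof}

\begin{prp}\label{iscusp}
In Setup \ref{setup}, some cover of $(X,x)$ is a Hilbert modular cusp.
\end{prp}

\begin{proof}
The periods of $\xi$ on $\wt Y\setminus\wt E$ lie in $2\pi iN$. So we have a holomorphic map
\[
\Phi=\exp\textstyle\int\xi\colon\wt Y\setminus\wt E\to T_N=N\otimes\C^*.
\]
The character of $T_N$ given by $m\in N^\vee$ pulls back to a meromorphic function with divisor $\sum\langle m,b_j\rangle E_j$. Consequently $\Phi$ extends to a holomorphic map $\wt Y\to X_\Delta$, which pulls back the toric divisor of $b_j$ to the reduced divisor $E_j$.

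For $m\perp b_j$, the restriction of this function to $E_j$ has the same divisor as the corresponding character of the toric variety $E_j$. Thus $\Phi$ maps $E_j$ isomorphically onto the toric divisor of $b_j$. It follows that $\Phi$ is a local isomorphism along $\wt E$. By Claim \ref{orthant}, it maps $\wt E$ bijectively onto the toric boundary.

For $\gamma\in\Gamma$ we have $\Phi(\gamma y)=t_\gamma\cdot\gamma\Phi(y)$ with $t_\gamma\in T_N$. This formula defines a twisted action of $\Gamma$ on $T_N$. If $\gamma\ne1$, then $\gamma-1$ is an isogeny of $T_N$. So the fixed set of $\gamma$ for the twisted action is finite and nonempty. As $\Gamma$ is abelian, it permutes this set, and a subgroup $\Gamma'$ of finite index fixes a point of it. Translating this point to $1$, we may assume that $t_\gamma=1$ for $\gamma\in\Gamma'$.

The map induced by $\Phi$ on the quotients by $\Gamma'$ is a local isomorphism along the compact divisor $\wt E/\Gamma'$, and it is injective on this divisor. It therefore identifies a neighbourhood of $\wt E/\Gamma'$ with the resolution of the cusp associated with $(N,\Gamma')$. Contracting the exceptional divisors ends the proof.
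\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{three}}
If $X$ is klt, the summand becomes free on a cover by Proposition \ref{det}. This cover is smooth by Theorem \ref{lz}. If $X$ is not klt, Proposition \ref{iscusp} applies. The corollary follows, since smooth germs and Hilbert modular cusps have decomposable tangent sheaf. \qed

\subsection{Proof of Theorem \ref{lc}}
Write $\sT_X=\sF_1\oplus\sF_2$, with ranks $1\le r_1\le r_2$, and pass to the cover of Proposition \ref{det}. If the original germ has depth at least three, we take $\sM=\sO_Y$.

Suppose that $r_1=1$. Then $X$ is log canonical by Theorem \ref{main}. If $\sM$ is trivial, then $X$ is smooth by Theorem \ref{lz}.

Otherwise $r_1,r_2\le n-2$. The inclusions $\det\sF_i^\vee\subset\Omega^{r_i}_U$ define forms
\[
\eta_1\in H^0(U,\Omega^{r_1}_U\otimes\sM),\qquad\eta_2\in H^0(U,\Omega^{r_2}_U\otimes\sM^{-1}),
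\]
and $\eta_1\wedge\eta_2$ generates $\omega_X$. Both forms are logarithmic on $Y$ by Lemma \ref{poles}, so $X$ is log canonical. If $\sM$ is trivial, both are holomorphic on $Y$ by (F2), so $X$ is canonical. Being log canonical or klt descends from the cover. \qed

\subsection{Proof of Corollary \ref{bb}}
Keep the notation $\sF_i$ and $r_i$. Let $Y\to X$ be a K\"ahler resolution that is good over each singular point. A multiple of $K_X$ pulls back to a unitary flat line bundle on $Y$. So the canonical bundle of $X_{\mathrm{reg}}$ has a holomorphic connection. As in Proposition \ref{det}, both bundles $\det\sF_i$ have connections on $X_{\mathrm{reg}}$, and \eqref{chern} holds on the compact manifold $Y$ with rational coefficients. After a quasi-\'etale cover, we may therefore assume that $\det\sF_i$ extends to a line bundle $\sM_i\in\Pic^0(Y)$. These bundles are unitary flat.

\begin{clm}\label{l2}
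For $p\le n-2$, every $p$-form $\eta$ on $X_{\mathrm{reg}}$ with values in $\sM_i$ is holomorphic on $Y$.
\end{clm}

\begin{proof}
The form is logarithmic by Lemma \ref{poles}. It is then closed, by Hodge theory with unitary coefficients \cite{Tim}. Hence $S=i^{p^2}\eta\wedge\bar\eta$ is a closed positive form on $X_{\mathrm{reg}}$.

Near the fibre $E$ over a singular point, let $\rho=\log|s_D|^2$, where $s_D$ is the canonical section of $\sO(D)$ and the metric has negative curvature. Then $dd^c\rho$ extends across $E$ as a K\"ahler form $\omega$. Fix a regular value $t_0\ll0$ of $\rho$. For $t\ll t_0$, let $\rho_t$ be a regularized maximum of $\rho$ and $t$. By Stokes' theorem, the integral
\[
\int_{\{\rho<t_0\}}S\wedge(dd^c\rho_t)^{n-p}
\]
does not depend on $t$. Its integrand is nonnegative. Letting $t\to-\infty$ shows that $S\wedge\omega^{n-p}$ has finite mass. So $\eta$ is square integrable, and hence holomorphic.
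\end{proof}

We now show that $X$ is klt. If $r_1\ge2$, then $\eta_1\wedge\eta_2$ is holomorphic on $Y$ and vanishes nowhere on $X_{\mathrm{reg}}$. So $K_Y$ is numerically equivalent to an effective exceptional divisor, and $X$ is canonical. If $r_1=1$, a non-klt point would put us into Setup \ref{setup} with $\eta=\eta_1$. By Claim \ref{l2}, this form has no residues on any resolution of any cover. This contradicts \eqref{nonzero}.

By \cite[Thm.~A]{BGL}, a quasi-\'etale cover $X'$ is a product of a complex torus and of irreducible Calabi--Yau and symplectic varieties. Its singularities are isolated. So if $X'$ is singular, it consists of a single irreducible Calabi--Yau or symplectic factor. In that case its irregularity vanishes, and $\sM_1$ becomes trivial. Then $\eta_1$ is a nonzero decomposable reflexive form on $X'$ of degree $0<r_1<n$. An irreducible Calabi--Yau variety has no form of that degree. An irreducible symplectic variety has only multiples of powers of the symplectic form, and these are not decomposable in that degree. Hence $X'$ is smooth. \qed

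\begin{thebibliography}{GKKP}

\bibitem[BGL]{BGL} B.~Bakker, H.~Guenancia, C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. 228 (2022).

\bibitem[Bea]{Bea} A.~Beauville, \emph{Complex manifolds with split tangent bundle}, in: Complex analysis and algebraic geometry, de Gruyter, 2000.

\bibitem[BFPT]{BFPT} F.~Bernasconi, S.~Filipazzi, Zs.~Patakfalvi, N.~Tsakanikas, \emph{A counterexample to the log canonical Beauville--Bogomolov decomposition}, preprint, 2024.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Ehl]{Ehl} F.~Ehlers, \emph{Eine Klasse komplexer Mannigfaltigkeiten und die Aufl\"osung einiger isolierter Singularit\"aten}, Math. Ann. 218 (1975).

\bibitem[Fle]{Fle} H.~Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. 94 (1988).

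\bibitem[FGSW]{FGSW} X.~Fu, B.~Guo, J.~Song, J.~Wang, \emph{Fundamental groups of Calabi--Yau spaces}, arXiv:2610.09269.

\bibitem[Gra]{Graf} P.~Graf, \emph{A decomposition theorem for singular K\"ahler spaces with trivial first Chern class of dimension at most four}, arXiv preprint, January 2021.

\bibitem[GKK]{GKK} D.~Greb, S.~Kebekus, S.~Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010).

\bibitem[GKKP]{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[OX]{OX} Y.~Odaka, C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. 19 (2012).

\bibitem[OAI]{OAI} OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, 23 September 2026, github.com/openai/math.

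\bibitem[Tim]{Tim} K.~Timmerscheidt, \emph{Mixed Hodge theory for unitary local systems}, J. Reine Angew. Math. 379 (1987).

\bibitem[Tou]{Tou} F.~Touzet, \emph{On the structure of codimension 1 foliations with pseudoeffective conormal bundle}, in: Foliation theory in algebraic geometry, Springer, 2016.

\bibitem[Tsu]{Tsu} H.~Tsuchihashi, \emph{Higher dimensional analogues of periodic continued fractions and cusp singularities}, T\^ohoku Math. J. 35 (1983).

\bibitem[vSS]{vSS} D.~van Straten, J.~Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg 55 (1985).

\end{thebibliography}

\end{document}
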